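\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Remark}[Theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\findim}{findim}

\begin{document}

\title[A short proof of idempotent reduction]{A short proof of idempotent reduction for the finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a primitive idempotent of an Artin algebra $\Lambda$ whose simple module has finite projective dimension. Bravo and Paquette proved, using derived categories, that $(1-e)\Lambda(1-e)$ has finite finitistic dimension whenever $\Lambda$ does. In this note, we prove their theorem by one induction on modules, using only projective covers and the long exact sequence for $\Ext$. The induction also yields a sharper bound, and corrects the original one in a boundary case.
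\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Lambda$ is a basic Artin algebra, and modules are finitely generated left modules. We fix a primitive idempotent $e$ of $\Lambda$ and put $f=1-e$ and $\Gamma=f\Lambda f$. The simple top of $\Lambda e$ is denoted by $S$. We assume that $p:=\pd_\Lambda S$ is finite, and we let $\ell$ be the largest integer with $\Ext^{\ell-1}_\Lambda(S,S)\ne0$. Thus $1\le\ell\le p+1$.

The transfer of homological properties between $\Lambda$ and $\Gamma$ has been studied in \cite{APT,IP,IP2,Kl}, among other places. Here we are concerned with the \emph{finitistic dimension}
$$\findim\Lambda=\sup\{\pd_\Lambda X\mid \pd_\Lambda X<\infty\}.$$
The conjecture that it is always finite goes back to \cite{Ba}, and a counterexample has recently been announced in \cite{OAI}. Reduction results for this invariant were obtained by Fuller and Saor\'in \cite{FS} and by Green, Psaroudakis and Solberg \cite{GPS}. The main theorem of Bravo and Paquette \cite{BP} says that the finiteness of $\findim\Lambda$ passes to $\Gamma$, with an explicit bound. We prove it in the following form.

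\begin{Theo}\label{intro}
If $\findim\Lambda=r<\infty$, then $\findim\Gamma\le r+\max(0,\,p-\ell)$.
\end{Theo}

Since $p\le r$, this gives the bound $2r-\ell$ of \cite[Theorem 2.5]{BP} whenever $\ell\le r$. The only other possibility is $\ell=r+1$. In that case the bound $2r-\ell=r-1$ is false in general, and must be replaced by our bound $r$; see Remark \ref{boundary}. The version stated in \cite[Theorem 1.1]{BP} is not affected by this, and follows as well.

The proof in \cite{BP} applies the derived tensor functor to a $\Gamma$-module, removes the cohomology of the resulting complex by a sequence of cones, and follows an extension group along that sequence. Our proof stays in the module category. Given a $\Lambda$-module $X$, we pass to a maximal submodule with quotient $S$ if there is one, and to the syzygy of $X$ otherwise. Each step is a single short exact sequence, and we check that one inequality survives both.

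These two steps have been used before. Klapproth \cite[Section 2]{Kl}, extending a method of Ingalls and Paquette \cite[Proposition 4.9]{IP}, builds minimal $\Gamma$-resolutions by alternately taking syzygies and the submodules $\Lambda fX$, and uses them to study self-extensions and global dimension. The number $d(X)$ below comes from \cite{IP}, where an inequality like Lemma \ref{key}(3) is obtained when $\ell=1$. The idea of exploiting the last self-extension of $S$ is that of \cite{BP}. Our contribution is the induction hypothesis of Lemma \ref{key}. It lets us remove one copy of $S$ at a time, so that no complex has to be built and no cohomology has to be located. No result of these papers is used in the proof.

In the last section, we deduce from the same lemma a theorem of Ingalls and Paquette on self-extensions, and we show that the bound of Theorem \ref{intro} is attained.

\section{Main result}

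The functor $X\mapsto fX$ from $\Lambda$-modules to $\Gamma$-modules is exact, and $fS=0$ because $\Lambda$ is basic. We write $\Omega X$ for the kernel of a projective cover of $X$. We agree that $\pd 0=-1$, so that $\pd X=\pd\Omega X+1$ for every non-zero $X$. For a $\Lambda$-module $X$, we set
$$d(X)=\sup\{i\ge0\mid\Ext^i_\Lambda(X,S)\ne0\},$$
with $\sup\emptyset=-\infty$. Note that $d(X)\le\pd_\Lambda X$ and $d(S)=\ell-1$. Our first lemma is standard.

\begin{Lemma}\label{syz}
Let $X$ be a non-zero $\Lambda$-module with $\Hom_\Lambda(X,S)=0$. Then each of $\pd_\Lambda X$, $d(X)$ and $\pd_\Gamma fX$ is one more than the corresponding value for $\Omega X$.
\end{Lemma}

\begin{proof}
The claim on $\pd_\Lambda X$ is clear. Let $P\to X$ be a projective cover. As $P$ and $X$ have the same top, $\Hom_\Lambda(P,S)=0$. Hence $\Ext^{i+1}_\Lambda(X,S)\cong\Ext^i_\Lambda(\Omega X,S)$ for all $i\ge0$, which gives the claim on $d(X)$. Moreover, $P$ lies in $\add\Lambda f$, so $fP$ is a non-zero projective $\Gamma$-module. Since $\rad\Gamma=f(\rad\Lambda)f$, we have $f\Omega X\subseteq f\rad P=\rad(fP)$. Thus $fP\to fX$ is a projective cover of a non-zero module, with kernel $f\Omega X$.
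\end{proof}

The next lemma contains the whole argument.

\begin{Lemma}\label{key}
Let $X$ be a $\Lambda$-module with $\pd_\Gamma fX<\infty$. Then
\begin{enumerate}[$(1)$]
\item $\pd_\Lambda X<\infty$;
\item $d(X)=-\infty$ or $d(X)\ge\ell-1$;
\item $\pd_\Gamma fX\le\max(\pd_\Lambda X,\ d(X)+p-\ell)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $\pd_\Gamma fX$ and, for a fixed value of it, on the length of $X$. The statements hold for $X=0$, so let $X\ne0$.

Suppose first that $\Hom_\Lambda(X,S)=0$. By Lemma \ref{syz}, the induction hypothesis applies to $\Omega X$. The three statements remain true when $\pd_\Lambda$, $d$ and $\pd_\Gamma$ are all raised by one, so they hold for $X$.

Otherwise, there is an exact sequence $0\to Y\to X\to S\to0$. As $fY=fX$ and $Y$ is shorter than $X$, the induction hypothesis applies to $Y$. Both $Y$ and $S$ have finite projective dimension, which proves (1). Consider the exact sequence
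$$\Ext^i_\Lambda(S,S)\to\Ext^i_\Lambda(X,S)\to\Ext^i_\Lambda(Y,S)\to\Ext^{i+1}_\Lambda(S,S).$$
If $d(Y)=-\infty$, then the first map is bijective for all $i$, so $d(X)=\ell-1$. If not, then $\ell-1\le d(Y)<\infty$. The last term then vanishes for $i=d(Y)$, so $d(X)\ge d(Y)$. In both cases,
$$d(X)\ge\max(\ell-1,\ d(Y)),$$
which proves (2). Finally, the short exact sequence gives $\pd_\Lambda Y\le\max(\pd_\Lambda X,\,p-1)$. Using (3) for $Y$, we get
\begin{align*}
\pd_\Gamma fX=\pd_\Gamma fY&\le\max(\pd_\Lambda X,\ p-1,\ d(Y)+p-\ell)\\
&\le\max(\pd_\Lambda X,\ d(X)+p-\ell).\qedhere
\end{align*}
\end{proof}

We can now prove Theorem \ref{intro}, together with the bounds of \cite{BP}.

\begin{Theo}\label{main}
If $\findim\Lambda=r<\infty$, then $\findim\Gamma\le r+\max(0,\,p-\ell)$. In particular:
\begin{enumerate}[$(1)$]
\item if $\ell\le r$, then $\findim\Gamma\le2r-\ell$;
\item if $p\ge1$, then $\findim\Gamma\le2r-\ell'$ for some $1\le\ell'\le p$.
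\end{enumerate}
\end{Theo}

\begin{proof}
Let $N$ be a $\Gamma$-module of finite projective dimension and put $X=\Lambda f\otimes_\Gamma N$, so that $fX\cong N$. By Lemma \ref{key}(1), we have $d(X)\le\pd_\Lambda X\le r$. Lemma \ref{key}(3) then gives $\pd_\Gamma N\le\max(r,\,r+p-\ell)$. Statements (1) and (2) follow from $p\le r$, taking $\ell'=\min(\ell,p)$.
\end{proof}

\begin{Remark}\label{boundary}
The condition $\ell\le r$ in (1) is absent from \cite[Theorem 2.5]{BP}, but it cannot be omitted. Let $k$ be a field and $\Lambda=kQ/\langle\beta\alpha,\gamma\delta\rangle$, where $Q$ is the quiver
$$\xymatrix{4\ar[r]^{\delta}&3\ar[r]^{\gamma}&2\ar@<0.5ex>[r]^{\beta}&1\ar@<0.5ex>[l]^{\alpha}}$$
and paths are composed from right to left. Write $P_i=\Lambda e_i$, and $S_i$ for its top. We have $\rad P_2\cong P_1$ and $\rad P_3\cong P_2$, and the other two simple modules have minimal resolutions
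$$0\to P_1\to P_2\to P_1\to S_1\to0,\qquad 0\to P_2\to P_3\to P_4\to S_4\to0.$$
Hence $r=2$. For $e=e_1$, the first resolution gives $p=2$ and $\ell=3$. The second does not involve $P_1$, so $\pd_\Gamma fS_4=2$ by Lemma \ref{syz}. Therefore $\findim\Gamma=2$, while $2r-\ell=1$.
\end{Remark}

\begin{Remark}
In \cite[Corollary 2.4]{BP}, the idempotent $e$ need not be primitive. The top $S$ of $\Lambda e$ is then semisimple, and the hypothesis made there on its Ext-algebra says that $d(T)=\ell-1$ for every simple summand $T$ of $S$. Our proof covers this setting. The only change is that, in the second case of Lemma \ref{key}, the quotient $X/Y$ is such a summand $T$. All that we used about this quotient is that $fT=0$, $\pd_\Lambda T\le p$ and $d(T)=\ell-1$.
\end{Remark}

\section{Applications}

\subsection{Self-extensions}

The following result was proved in \cite{IP} for finite dimensional algebras over an algebraically closed field, by means of the strong no loop theorem \cite{ILP}. A more general version is due to Klapproth \cite{Kl}. Recall that $\pd_\Lambda S$ is assumed to be finite.

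\begin{Cor}
If $\pd_\Gamma f\Lambda e<\infty$, then $\Ext^i_\Lambda(S,S)=0$ for all $i\ge1$.
\end{Cor}

\begin{proof}
Since $d(\Lambda e)=0$, Lemma \ref{key}(2) applied to $\Lambda e$ gives $\ell=1$.
\end{proof}

\subsection{Upper bounds}

When $\ell=1$, Ingalls and Paquette \cite{IP} bound the global dimension of $\Gamma$ by the larger of $\id_\Lambda S+p-1$ and the global dimension of $\Lambda$. For the finitistic dimension, no condition on $\ell$ is needed.

\begin{Cor}
We have $\findim\Gamma\le\max(\findim\Lambda,\ \id_\Lambda S+p-\ell)$.
\end{Cor}

\begin{proof}
In the proof of Theorem \ref{main}, use $d(X)\le\id_\Lambda S$ in place of $d(X)\le r$.
\end{proof}

Our last example shows that Theorem \ref{main} is sharp for all $1\le\ell\le p\le r$ with $\ell\ne2$. The value $\ell=2$ does not occur for finite dimensional algebras over an algebraically closed field, since $\pd_\Lambda S<\infty$ then forces $\Ext^1_\Lambda(S,S)=0$ by \cite{ILP}.

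\begin{Exam}
Fix such integers and put $u=r-\ell+1$. Let $Q$ be the quiver
$$a_u\to\cdots\to a_1\to0\to b_1\to\cdots\to b_p,$$
to which we attach a cycle $0\to c_1\to\cdots\to c_{\ell-2}\to0$ if $\ell\ge3$. Let $I$ be generated by the paths of length two whose middle vertex is not $0$ and, if $\ell\ge3$, by the path $a_1\to0\to c_1$. Take $\Lambda=kQ/I$ and $e=e_0$. The module $E=\rad P_{a_1}$ has length two, with top $S_0$ and socle $S_{b_1}$. We have
$$\Omega S_{a_1}=E,\quad \Omega E=S_{c_1},\quad \Omega S_0=S_{b_1}\oplus S_{c_1},\quad \Omega S_{c_{\ell-2}}=P_0,\quad \Omega S_{b_p}=0.$$
If $\ell=1$, then $S_{c_1}$ is to be read as zero and the fourth formula is omitted. The syzygy of any other simple module is the simple module at the next vertex. It follows that
$$\pd_\Lambda S_{b_i}=p-i,\quad \pd_\Lambda S_{c_i}=\ell-1-i,\quad \pd_\Lambda S_{a_i}=i+\ell-1,\quad \pd_\Lambda S_0=p,$$
and that $d(S_0)=\ell-1$. In particular, $\Lambda$ has global dimension $r$. Since $fE=fS_{b_1}$, repeated use of Lemma \ref{syz} gives
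$$\pd_\Gamma fS_{a_u}=u+\pd_\Gamma fS_{b_1}=u+p-1=r+p-\ell.$$
Hence $\findim\Gamma=r+p-\ell$.
\end{Exam}

\end{document}
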